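\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\kk}{\hat{k}^{2}}

\begin{document}
\title{\bf Stable Generalized Ghost Dark Energy Model in $f(\Q,\T)$ Gravity: A Sharp Rigidity Threshold and Nonlinear Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when generalized ghost dark energy can be realized stably in $f(\Q,\T)$ gravity with non-interacting pressureless matter. We assume neither a power-law scale factor nor a separable Lagrangian, and we allow the matter to resist shear. For the usual coincident connection, the quadratic action shows that every regular realization with dust has a ghost or a gradient instability. For matter with constant squared shear speed $\vartheta$, a linearly stable realization exists if and only if $\vartheta\geq3/32$. We give it in closed form. It is linear in $\Q$, and it is causal for $\vartheta\leq3/4$. Above the threshold we prove that it is nonlinearly stable and future geodesically complete under small perturbations without symmetry. A density dependent rigidity makes the longitudinal sound speed arbitrarily small while preserving stability. We also obtain the equation of state, $\omega_{GGDE}-\omega'_{GGDE}$ and $r-s$ trajectories exactly.
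\end{abstract}

\section{Introduction}

General relativity (GR) accounts for the accelerated expansion of the universe only if a source with negative pressure, dark energy (DE), is added. One may model this source directly or modify the gravitational action. In either approach, reproducing the expansion history is not enough, since the history must also survive small inhomogeneous disturbances.

The ghost DE model attributes the acceleration to a vacuum energy of the Veneziano ghost, proportional to the Hubble parameter $H$ \cite{GDE}. Cai et al. \cite{Cai} included the next order and studied the generalized ghost DE (GGDE) density
\begin{equation}\label{law}
\rho_{GGDE}=\alpha H+\beta H^{2}.
\end{equation}
We take $8\pi G=1$, $\alpha>0$ and $\beta<3$. Ebrahimi and Sheykhi \cite{ES} found that the squared sound speed of this fluid is negative for the observationally favored parameters.

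Several authors have looked for a stable version in symmetric teleparallel gravity, where the action depends on the non-metricity scalar $\Q$ \cite{BHK} and possibly on the trace $\T$ of the energy-momentum tensor \cite{Xu}. Sharif and Ajmal \cite{SA} reconstructed GGDE in $f(\Q)$ gravity. Sharif and Ibrar \cite{SI} constructed a model $f_1(\Q)+f_2(\T)$ with dust and a power-law scale factor. They reported phantom, freezing and Chaplygin gas behavior, and inferred stability from the sign of a background squared sound speed at selected parameter values. A similar study exists in $f(\Q,L_m)$ gravity \cite{QL}.

Such a test does not involve the perturbed field equations. Beltr\'an Jim\'enez et al. \cite{BHKP} found two additional scalar modes in $f(\Q)$ cosmology. Gomes et al. \cite{Gomes} and Heisenberg et al. \cite{HHK} showed that its flat cosmologies have a ghost or are strongly coupled. Beltr\'an Jim\'enez et al. \cite{BJK} recently argued that the same holds for generic $f(\Q,\T)$. These results leave open whether some special choice of $f$ and of pressureless matter gives stable GGDE.

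Bucher and Spergel \cite{BS} showed that shear rigidity can stabilize a medium with negative pressure. Battye and Moss \cite{BM} developed elastic DE and also considered pressureless elastic matter. Endlich et al. \cite{ENW} derived the quadratic action of a solid in GR, and Beltr\'an Jim\'enez et al. \cite{solid} used a solid to unify the dark sector. We take the stabilizing mechanism from these works. Beyond linear order, future stability with a positive cosmological constant is known for perfect fluids with non-negative squared sound speed \cite{Speck,Oliynyk,LW}. Those theorems cover neither GGDE, whose adiabatic squared sound speed is negative, nor elastic matter.

In this paper, we find the exact rigidity that GGDE requires, with $f$ ranging over all regular Lagrangians. We then construct a model that attains this bound and prove its nonlinear stability above it. Section \textbf{2} introduces the theory and the matter. Section \textbf{3} gives the reconstruction. Section \textbf{4} contains the cosmological analysis and the two stability theorems, and section \textbf{5} summarizes the results. The longer derivations are given in the appendices.

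\section{The $f(\Q,\T)$ Theory}

The connection of the theory is flat and torsion-free, so it vanishes in suitable coordinates (the coincident gauge). In these coordinates and with signature $(-,+,+,+)$,
\begin{align}\label{Qdef}
\Q&=-g^{\mu\nu}\big(\Gamma^{\rho}_{\sigma\mu}\Gamma^{\sigma}_{\nu\rho}-\Gamma^{\rho}_{\sigma\rho}\Gamma^{\sigma}_{\mu\nu}\big),\\
\label{RQ}
\sqrt{-g}R&=-\sqrt{-g}\Q+\partial_\mu(\sqrt{-g}J^\mu),\qquad
J^\mu=g^{\rho\sigma}\Gamma^\mu_{\rho\sigma}-g^{\mu\rho}\Gamma^\sigma_{\sigma\rho},
\end{align}
where $\Gamma$ denotes the Christoffel symbols and $R$ the Ricci scalar. The action is \cite{Xu}
\begin{equation}\label{action}
S=\int\Big[\frac12f(\Q,\T)+L_m\Big]\sqrt{-g}\,d^4x,
\end{equation}
and $f=-\Q$ gives GR. By general covariance, the connection equation follows from the metric and matter equations.

We describe the matter by three comoving labels $\phi^I$ and define
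\begin{equation}
B^{IJ}=g^{\mu\nu}\partial_\mu\phi^I\partial_\nu\phi^J,\quad
n=n_0\sqrt{\det B},\quad
X=\frac{\mathrm{tr}B}{3(\det B)^{1/3}}\geq1.
\end{equation}
Here $n$ is the conserved rest-mass density and $X-1$ measures the shear strain. The matter Lagrangian is
\begin{equation}\label{matter}
L_m=-\rho_M,\qquad \rho_M=n\Big[1+\frac32\vartheta\,(X-1)\Big],
\end{equation}
where the rigidity $\vartheta\geq0$ may depend on $n$. Its energy-momentum tensor has trace
\begin{equation}\label{trace}
\T=3P_M-\rho_M,\qquad P_M=n\frac{\partial\rho_M}{\partial n}-\rho_M=\frac32n^2\vartheta_n(X-1).
\end{equation}
For constant $\vartheta$, the pressure $P_M$ vanishes in every configuration. The case $\vartheta=0$ is dust.

The total Lagrangian $\F=f/2-\rho_M$ is now an explicit function of $(\Q,n,X)$, and we vary it exactly. A shortcut for $\delta\T/\delta g^{\mu\nu}$ is used in \cite{Xu,SI}; see \cite{BA} for a discussion. For separable $f$ and dust, both procedures give $f_1(\Q)$ gravity with a barotropic fluid, so they differ only by a redefinition of $f_2$ and $n$.

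As in \cite{SI}, we consider the background
\begin{equation}\label{FRW}
ds^2=-dt^2+a^2(t)\,d\mathbf{x}^2,
\end{equation}
with the connection vanishing in these coordinates, and we set $\phi^I=x^I$. Then $\Q=6H^2$, $X=1$, $P_M=0$ and $\rho_M=-\T=n=n_0a^{-3}$. The matter is therefore non-interacting for every $f$. We define
\begin{equation}\label{defs}
\chi=-f_\Q,\qquad w=-n\F_n=n\Big(1+\frac12f_\T\Big),\qquad v_T^2=-\frac{2\F_X}{3w}.
\end{equation}
The quantity $w$ is the effective enthalpy, and $v_T$ will be the speed of shear waves. For constant $\vartheta$, $\F$ depends on $n$ and $X$ only through $\rho_M$, so that $v_T^2=\vartheta$ for every $f$. Variation of the lapse and the scale factor gives
\begin{equation}\label{Fried}
\frac12f-\Q f_\Q=\rho_M,\qquad 2\frac{d}{dt}(\chi H)=-w.
\end{equation}
The second equation follows from the first. We call $f$ \emph{regular} if it is smooth near the background and, along it,
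\begin{equation}\label{reg}
\chi>0,\qquad w>0,\qquad f_\Q+2\Q f_{\Q\Q}\neq0.
\end{equation}
The first two conditions give gravitational waves and matter positive kinetic energy. The third allows the Friedmann equation to be solved for $H$.

\section{Reconstruction of GGDE $f(\Q,\T)$ Model}

Let $A=3-\beta$ and $H_*=\alpha/A$. The GGDE equation $3H^2=\rho_M+\rho_{GGDE}$ becomes
\begin{equation}\label{hist}
\rho_M=AH(H-H_*),\qquad H=\mathsf{h}(\rho_M)\equiv\frac{\alpha+\sqrt{\alpha^2+4A\rho_M}}{2A}.
\end{equation}
A power law $a\propto t^m$ cannot solve this equation, because its right side would contain two different powers of $t$. We use instead the variable
\begin{equation}\label{y}
y=\frac{2H}{H_*}-1=\sqrt{1+\frac{4A\rho_M}{\alpha^2}},\qquad
\frac{dy}{d\ln a}=-\frac{3(y^2-1)}{2y}.
\end{equation}
It decreases from infinity in the matter era to $1$ in the de Sitter future, and
\begin{equation}\label{Hdot}
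\dot H=-\frac{3(y-1)}{2y}H^2<0.
\end{equation}

We say that $f$ \emph{realizes} GGDE if this history solves Eq.\eqref{Fried}. This means that $f/2-\Q f_\Q+\T$ vanishes on the curve $\Delta\equiv A\Q/6-\alpha\sqrt{\Q/6}+\T=0$. Equivalently, it equals $G\Delta$ for some smooth $G(\Q,\T)$. Integration in $\Q$ gives all realizations,
\begin{equation}\label{all}
f=-2\T+\sqrt{\Q}\Big[c_1(\T)-\int G\,\Delta\,\Q^{-3/2}d\Q\Big],
\end{equation}
with $c_1(\T)$ arbitrary. The choice $G=1$ with constant $c_1$ gives the known $\sqrt\Q\ln\Q$ model of $f(\Q)$ gravity \cite{SA}. Our necessary condition for stability will apply to all regular members of \eqref{all}.

\subsection{Non-interacting GGDE $f(\Q,\T)$ Model}

The connection drops out of the field equations if $f=-\chi\Q+f_2(\T)$ with constant $\chi$. Equations \eqref{Fried} and \eqref{hist} then fix
\[
f_2=-2\T-6\chi\,\mathsf{h}(-\T)^2.
\]
For constant $\vartheta$, the value of $\chi$ is only an overall factor in the action. We take $\chi=A/3$ and use $A\mathsf{h}^2=\rho_M+\alpha\mathsf{h}$ to obtain
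\begin{equation}\label{model}
f_*(\Q,\T)=-\Big(1-\frac\beta3\Big)\Q-\frac{\alpha}{3-\beta}\Big[\alpha+\sqrt{\alpha^2-4(3-\beta)\T}\Big].
\end{equation}
This model is regular, since $w=n(1+1/y)>0$. At high density, its trace term takes the square-root form found in \cite{SI}. By Eq.\eqref{RQ}, its action equals, up to a boundary term,
\begin{equation}\label{eff}
S=\chi\int\Big[\frac R2-\rho_{eff}\Big]\sqrt{-g}\,d^4x,\qquad
\rho_{eff}=\frac{\rho_M+\alpha\mathsf{h}(-\T)}{\chi}.
\end{equation}
The trace term thus changes the matter Lagrangian, as Fisher and Carlson \cite{FC} observed in $f(R,\T)$ gravity. The model has no connection modes, so their strong coupling problem does not arise.

\section{Cosmological Analysis}

We first record the background parameters. They are the same for all realizations and are those of the GGDE fluid \cite{Cai,ES}. We then turn to stability.

\subsection{Equation of State Parameter}

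Equations \eqref{law} and \eqref{Hdot} give the total and DE equation of state parameters
\begin{equation}\label{eos}
\omega_{eff}=-\frac1y,\qquad
\omega_{GGDE}=-1+\frac{(y-1)(3+\beta y)}{y[6+\beta(y-1)]}.
\end{equation}
The bracket in the denominator has the sign of $\rho_{GGDE}$. The total equation of state is never phantom, and the expansion accelerates for $y<3$. Where $\rho_{GGDE}>0$, the DE component is phantom exactly when $\beta y<-3$.

\subsection{$\omega_{GGDE}-\omega'_{GGDE}$ Plane}

With a prime denoting $d/d\ln a$, as in Caldwell and Linder \cite{CL}, we find
\begin{equation}
\omega'_{GGDE}=-\frac{9(y^2-1)\,[6+\beta(y^2+2y-1)]}{2y^3[6+\beta(y-1)]^2}.
\end{equation}
The trajectory is freezing ($\omega'_{GGDE}<0$) at all times if and only if $\beta\geq0$. In the phantom region we have $6+\beta(y^2+2y-1)<6+2\beta y<0$. Hence a phantom phase is always thawing.

\subsection{State Finder Analysis}

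The deceleration parameter is $q=\frac12-\frac3{2y}$. The state finder pair \cite{Sahni}, $r=\dddot a/(aH^3)$ and $s=(r-1)/[3(q-\frac12)]$, is
\begin{equation}
r=1-\frac{9(y-1)^2}{4y^3},\qquad s=\frac{(y-1)^2}{2y^2}.
\end{equation}
Thus $r<1$ and $s>0$. The exact history lies in the quintessence region and never enters the Chaplygin gas region reported in \cite{SI} for a power law.

\subsection{Squared Speed of Sound Parameter}

The adiabatic squared sound speed of the history is
\begin{equation}\label{va}
v_a^2=-1-\frac{\ddot H}{3H\dot H}=-\frac{y-1}{2y^2}=-\frac18+\frac{(y-2)^2}{8y^2}.
\end{equation}
It is always negative, tends to zero at both ends of the history, and has its minimum $-1/8$ at $y=2$. We define the longitudinal speed by
\begin{equation}\label{vL}
v_L^2=v_a^2+\frac43v_T^2.
\end{equation}

We call a realization \emph{linearly stable} if it has no ghost and no gradient instability at any time. Thus the leading part of the Hamiltonian of each Fourier mode, as the wavenumber $k\to\infty$, must be non-negative, and no mode may grow at a rate proportional to $k$.

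Write $\kk=k^2/a^2$. For the model $f_*$, the scalar, vector and tensor Lagrangians derived in Appendix \textbf{A} are
\begin{align}\label{LS}
L_S&=-\chi a^3\dot H\bigg[\frac{(\dot D-\dot HD/H)^2}{\kk-3\dot H}-v_L^2D^2\bigg],\\
\label{LV}
L_V&=-\chi a^3\dot Hk^2\bigg[\frac{\dot\varpi_I\dot\varpi_I}{\kk-4\dot H}-v_T^2\varpi_I\varpi_I\bigg],\\
\label{LT}
L_T&=\frac{\chi a^3}{8}\Big[\dot t_{ij}\dot t_{ij}-\big(\kk-4\dot Hv_T^2\big)t_{ij}t_{ij}\Big].
\end{align}
Here $D$ is the contrast of $n$ on flat slices, $\varpi_I$ is the transverse displacement and $t_{ij}$ is the gravitational wave. These have the standard form for a solid \cite{ENW}. Since $\dot H<0$, the kinetic terms are positive at every wavelength. Also, $v_L^2\geq0$ implies $v_T^2>0$. Therefore $f_*$ is linearly stable exactly when $v_L^2\geq0$.

Appendix \textbf{B} shows that no other regular Lagrangian can do better. If $f_\Q$ varies along the background, the short-wave Hamiltonian has a negative direction, whatever the rigidity. If $f_\Q$ is constant along the background, every solution of \eqref{LS} is also a linear perturbation of that model. Together with Eq.\eqref{va}, these facts give our first theorem.

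\begin{theorem}
If a regular $f(\Q,\T)$ realization of GGDE is linearly stable, then $f_\Q$ is constant along the background and $v_L^2\geq0$ at all times. Conversely, $f_*$ is linearly stable whenever $v_L^2\geq0$ at all times. In particular, for constant $\vartheta$, a linearly stable regular realization exists if and only if
\begin{equation}
\vartheta\geq\frac3{32}.
\end{equation}
For dust, every regular realization is unstable on every time interval.
\end{theorem}

Since $\sup v_a^2=0$, the model $f_*$ with constant $\vartheta$ is both stable and causal exactly for $3/32\leq\vartheta\leq3/4$.

A constant rigidity gives $v_L^2\to4\vartheta/3\geq1/8$ in the matter era, which prevents clustering well inside the horizon. A density dependent rigidity avoids this. Equations \eqref{trace}, \eqref{defs} and \eqref{model}, with $\alpha\,d\mathsf{h}/dn=1/y$, give
\begin{equation}\label{ode}
v_T^2=\vartheta-\frac{3n\vartheta_n}{1+y}=\vartheta-\frac{3(y-1)}{2y}\frac{d\vartheta}{dy}.
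\end{equation}
For any constant $0<c_0\leq1$, we take $I(y)=(y-1)^{-2/3}e^{-2y/3}$ and
\begin{equation}\label{profile}
\vartheta(y)=-\frac{3}{4I(y)}\int_y^\infty\frac{dI}{d\tilde y}\Big(c_0^2+\frac{\tilde y-1}{2\tilde y^2}\Big)d\tilde y.
\end{equation}
This function is positive and bounded, because it is a weighted mean of a positive bounded function. Substitution in Eq.\eqref{ode} gives $v_T^2=\frac34(c_0^2-v_a^2)<1$, so that $v_L=c_0$ at all times. Equation \eqref{ode} has a regular singular point at $y=1$ with exponent $2/3$. Hence $\vartheta$ is an analytic function plus a multiple of $1/I$, and it is smooth in $n^{1/3}$ up to $n=0$.

On scales with $c_0k/a\ll H\ll k/a$, Eq.\eqref{LS} has the growing solution
\begin{equation}
D\propto H\int\frac{dt}{a^5H^2|\dot H|}.
\end{equation}
In the matter era this is the usual growth $D\propto a$.

\subsection{Nonlinear Stability}

We now consider the full field equations of $f_*$ on the three-torus. Initial data consist of the spatial metric, the labels $\phi^I$ and their normal derivatives, subject to the Einstein constraints. We write $\|\cdot\|_p$ for the norm of the Sobolev space $\mathsf{H}^p$ and $\eta$ for the Minkowski metric. The following theorem is proved in Appendix \textbf{C}.

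\begin{theorem}
Let $f=f_*$, with either a constant $\vartheta>3/32$ or the rigidity \eqref{profile}. Fix an initial time, an integer $p\geq3$ and $\epsilon>0$. All smooth initial data sufficiently close to the GGDE data in $\mathsf{H}^{p+1}\times\mathsf{H}^p$ generate a solution with the following properties.
\begin{enumerate}
\item It stays $\epsilon$-close to the background up to a time $t_0$. Its remaining future is covered by coordinates $(\tau,x^i)$, with $\tau$ decreasing to zero, in which
\[
g=\frac{\gamma}{(H_*\tau)^2},\qquad
\|\gamma-\eta\|_p+\|\partial\gamma\|_p+\|\partial(\phi^I-x^I)\|_p\leq\epsilon.
\]
The background obeys the same bound.
\item As $\tau\to0$, the metric $\gamma$ and the strain $X$ converge uniformly, $\rho_M=O(\tau^3)$, and the extrinsic curvature is $K^i_{\ j}=H_*\delta^i_j+O(\tau)$.
\item Every causal geodesic is future complete.
\end{enumerate}
\end{theorem}

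Data without symmetry exist. Take $\phi^I=x^I$ at rest, $K_{ij}=Hh_{ij}$ with constant $H$, and $h$ in any conformal class near the flat one. The momentum constraint holds identically. The linearization of the Hamiltonian constraint in the conformal factor is $-8a^{-2}\nabla^2+12w/\chi$, which is invertible, so the implicit function theorem applies.

\section{Final Remarks}

We have studied the stability of GGDE in $f(\Q,\T)$ gravity on its exact expansion history, using the perturbed field equations. The results are listed below.
\begin{itemize}
\item Equation \eqref{all} gives all realizations, separable or not.
\item The exact history is always freezing for $\beta\geq0$, is never phantom and freezing at once, and lies in the quintessence region of the $r-s$ plane.
\item No regular realization with dust is linearly stable. A positive background squared sound speed, as used in \cite{SI}, therefore does not establish stability.
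\item For constant rigidity, a stable realization exists exactly when $\vartheta\geq3/32$, and the model \eqref{model} attains this bound (Theorem 1).
\item The rigidity \eqref{profile} gives the same history with any longitudinal speed $0<c_0\leq1$.
\item Above the threshold, and for the rigidity \eqref{profile}, the model is nonlinearly stable and future geodesically complete (Theorem 2).
\end{itemize}

The stable model is linear in $\Q$ and is equivalent to GR with a modified elastic medium. The necessary condition in Theorem 1 concerns the connection used in \cite{SI}. We have not examined other cosmological connections, whose choice is irrelevant for $f_*$. We have also not included baryons or radiation, nor fitted the model to data.

\section*{Appendix A: Calculation of the Quadratic Action}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

Let $\bar\Q(t)$ be the background value of $\Q$, and set $U(t,n,X)=-\F(\bar\Q,n,X)-\chi\bar\Q/2$. To second order,
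\begin{equation}\label{A1}
\F=-\frac12\chi(t)\Q-U+\frac14f_{\Q\Q}\,\delta\Q^2-\frac12f_{\Q\T}\,\delta n\,\delta\Q.
\end{equation}
On the background, $U=3\chi H^2$, $nU_n=w$ and $U_X=\frac32wv_T^2$.

We use the lapse $N$, shift $N^i$ and spatial metric $h_{ij}$ in the coincident gauge. From Eq.\eqref{RQ},
\[
\sqrt{-g}J^0=2\sqrt hK+\frac{\sqrt h}{N}\partial_iN^i.
\]
The Gauss--Codazzi decomposition of $R$ then gives, up to a total derivative,
\begin{equation}\label{A2}
-\frac\chi2\sqrt{-g}\Q=\frac\chi2N\sqrt h\big(K_{ij}K^{ij}-K^2+{}^{(3)}\!R\big)+\frac{\dot\chi}2\frac{\sqrt h}N\partial_iN^i.
\end{equation}
The scalar perturbations are
\[
N=1+\Phi,\quad N^i=\partial_ib,\quad h_{ij}=a^2e^{2\zeta}(e^{2\partial\partial E})_{ij},\quad\phi^I=x^I+\partial_I\varpi.
\]
Since the connection vanishes, no gauge freedom is left. We define
\begin{gather*}
\E=\nabla^2E,\qquad\sigma=\nabla^2b-\dot\E,\qquad Z=\dot\zeta-H\Phi,\\
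D=\nabla^2\varpi-\E,\qquad\delta=\frac{\delta n}{n}=D-3\zeta.
\end{gather*}
To first order, $\Gamma^0_{00}=\dot\Phi$, $\Gamma^0_{ij}=K_{ij}/N$ and $\Gamma^i_{0j}=NK^i_{\ j}+\partial_jN^i$. The other symbols enter Eq.\eqref{Qdef} only at second order. Hence $\Q=K^2-K_{ij}K^{ij}+3H\partial_iN^i$ to this order. With $\delta K=3Z-\sigma$, we obtain
\begin{equation}\label{dQ}
\delta\Q=H(12Z-\sigma+3\dot\E).
\end{equation}

The first term of Eq.\eqref{A2} and the term $-N\sqrt hU$ are invariant under time dependent spatial diffeomorphisms, so we may evaluate them at $E=0$. In Fourier space and after division by $a^3$, the first has quadratic part
\[
\chi\Big[-3Z^2+2\sigma Z+\kk\zeta(\zeta+2\Phi)-18H\zeta\dot\zeta+9H^2\zeta\Phi-\frac{27}2H^2\zeta^2\Big].
\]
For the second we use, up to spatial divergences,
\[
\frac n{\bar n}=e^{-3\zeta}(1+D)\Big[1-\frac{(\dot D-\sigma)^2}{2\kk}\Big],\qquad X-1=\frac49D^2.
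\]
Its quadratic part is
\[
\frac{w(\dot D-\sigma)^2}{2\kk}-\Phi\big[wD-3(w-U)\zeta\big]+\frac92(w-U)\zeta^2-\frac12n^2U_{nn}\delta^2-\frac23wv_T^2D^2.
\]
We integrate the $\zeta\dot\zeta$ term by parts and write $D=\delta+3\zeta$ in the $\Phi D$ term. The $\zeta\Phi$ and $\zeta^2$ terms without gradients then cancel by Eq.\eqref{Fried}. Adding the remaining terms of Eqs.\eqref{A1} and \eqref{A2}, we have
\begin{align}\nonumber
\frac L{a^3}={}&\chi\big[-3Z^2+2\sigma Z+\kk\zeta(\zeta+2\Phi)\big]+\frac{w(\dot D-\sigma)^2}{2\kk}-w\Phi\delta\\
\nonumber
&-\frac12n^2U_{nn}\delta^2-\frac23wv_T^2D^2+\frac{\dot\chi}2(\sigma+\dot\E)(3\zeta+\E-\Phi)\\
\label{L2}
&+\frac14f_{\Q\Q}\,\delta\Q^2-\frac12f_{\Q\T}\,n\delta\,\delta\Q.
\end{align}

For $f_*$ we have $\dot\chi=f_{\Q\Q}=f_{\Q\T}=0$, $w=-2\chi\dot H$ and $n^2U_{nn}=wv_a^2$. Diffeomorphism invariance is restored, and we may set $\zeta=0$. Then
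\[
\frac L{a^3}=-3\chi H^2\Phi^2-2\chi H\sigma\Phi+\frac{w(\dot D-\sigma)^2}{2\kk}-w\Phi D-\frac w2v_L^2D^2.
\]
Eliminating $\Phi$ and $\sigma$ gives Eq.\eqref{LS}. For a transverse shift $b_I$ and displacement $\varpi_I$,
\[
\frac L{a^3}=\frac{\chi k^2}4|b|^2+\frac{wa^2}2|\dot\varpi-b|^2-\frac w2v_T^2k^2|\varpi|^2,
\]
and eliminating $b_I$ gives Eq.\eqref{LV}. For $h_{ij}=a^2(e^{t})_{ij}$, we have $X-1=t_{ij}t_{ij}/6$. This adds the mass term in Eq.\eqref{LT} to the tensor action of GR.

\section*{Appendix B: Evaluation of the Short-Wave Hamiltonian}
\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}

Any time interval either has $\chi$ constant or contains a subinterval on which $\dot\chi\neq0$. We treat the two cases separately.

\medskip\noindent\textbf{Case $\dot\chi\neq0$.}
We put Eq.\eqref{L2} in first order form in three steps.
\begin{itemize}
\item Replace the term containing $\dot D$ by $-wu(\dot D-\sigma)-\frac12w\kk u^2$, with $u$ auxiliary.
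\item Replace $\delta\Q$ by a new variable $\theta$ and add $-\frac12\lambda(\delta\Q-\theta)$, using Eq.\eqref{dQ}.
\item Regard $Z$ as independent and add $\Pi(\dot\zeta-H\Phi-Z)$.
\end{itemize}
Let $\Sigma$ be the coefficient of $\dot\E$. We trade $\Phi$ for $\Sigma$ and solve for $Z$ the constraint imposed by the multiplier $\sigma$. This gives
\begin{equation}\label{PZ}
\Phi=3\zeta+\E-\frac{2\Sigma+3H\lambda}{\dot\chi},\qquad Z=-\frac{wu+\Sigma+2H\lambda}{2\chi}.
\end{equation}
The Lagrangian becomes $L/a^3=\Pi\dot\zeta+\Sigma\dot\E-wu\dot D-\mathcal H$, where
\begin{align*}
\mathcal H={}&\Pi(Z+H\Phi)-\chi\kk\zeta(\zeta+2\Phi)+\frac w2\kk u^2+3\chi Z^2+6H\lambda Z+w\Phi\delta\\
&+\frac12n^2U_{nn}\delta^2+\frac23wv_T^2D^2-\frac12\lambda\theta-\frac14f_{\Q\Q}\theta^2+\frac12f_{\Q\T}\,n\delta\,\theta.
\end{align*}
The variables $\lambda$ and $\theta$ are auxiliary, since their Hessian has determinant
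\begin{equation}\label{Hess}
\frac{3H^2f_{\Q\Q}}\chi-\frac14=\frac{f_\Q+2\Q f_{\Q\Q}}{4\chi}\neq0.
\end{equation}

Set $\nu=\dot\chi/\chi$ and $c=(3H+\nu)/(6\chi)$, and introduce $\Xi$, $\Psi$, $Y$ by
\[
\Pi=\kk\Xi,\qquad\zeta=c\,\Xi+\frac\Psi{\kk},\qquad\E=Y+\frac\Sigma{2\dot\chi}.
\]
After integration by parts, the kinetic terms are $a^3(-\Psi\dot\Xi+\Sigma\dot Y+wD\dot u)$. The integration also produces multiples of $\kk\Xi^2$, $\Psi\Xi$, $\Sigma^2$ and $uD$ with coefficients independent of $k$, which we include in $\mathcal H$. The terms of order $\kk$ that contain $Z$ or $\Phi$ combine into $\kk\Xi(Z-\nu\Phi/3)$. By Eq.\eqref{PZ},
\[
Z-\frac\nu3\Phi=-\frac{wu}{2\chi}-\frac\nu3Y-\nu\zeta,
\]
so $\lambda$ cancels at this order. Consequently,
\begin{equation}
\mathcal H=\kk V+\mathcal H_1,\qquad V=v(t)\,\Xi^2-\frac\nu3\Xi Y-\frac w{2\chi}\Xi u+\frac w2u^2,
\end{equation}
for some function $v(t)$. Here $\mathcal H_1$ is a quadratic form whose coefficients stay bounded as $k\to\infty$. By Eq.\eqref{Hess}, this remains true after $\lambda$ and $\theta$ are eliminated.

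Finally, we rescale the coordinates $(\Xi,Y,u)$ by $k^{-1/2}$ and the momenta $(\Psi,\Sigma,D)$ by $k^{1/2}$. This canonical transformation gives
\[
\mathcal H=k\,(a^{-2}V+\mathcal K)+O(1),
\]
where $\mathcal K$ is quadratic in the momenta alone. When $u$ and the momenta vanish, the leading part is proportional to $\Xi(v\Xi-\nu Y/3)$. It takes negative values because $\nu\neq0$. The realization is therefore not linearly stable. In particular, if $\mathcal K$ is positive definite, one squared frequency is negative and of order $k^2$.

\medskip\noindent\textbf{Case $\chi$ constant.}
Along the background we now have $\F_{\Q\Q}\dot\Q+\F_{\Q n}\dot n=0$, with $\dot n\neq0$. Hence
\[
\F_{\Q\Q}\delta\Q^2+2\F_{\Q n}\delta\Q\,\delta n+\F_{nn}\delta n^2
=\F_{\Q\Q}\Big(\delta\Q-\frac{\dot\Q}{\dot n}\delta n\Big)^2+\frac{1}{\dot n}\frac{d\F_n}{dt}\,\delta n^2.
\]
Since $\F_n=-w/n$ and $w=-2\chi\dot H$, the last term equals $-wv_a^2\delta^2$. Thus Eq.\eqref{L2} is the Lagrangian that led to Eq.\eqref{LS}, plus
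\[
\frac14f_{\Q\Q}\Big(\delta\Q-\frac{\dot\Q}{\dot n}\delta n\Big)^2.
\]
The first part depends only on $(\Phi,\zeta,\sigma,D)$. Given any of its solutions, Eq.\eqref{dQ} allows us to choose $\E$ so that the bracket vanishes. The result solves the full linear equations. If $v_L^2<0$ on an interval, these solutions include modes growing as $\exp(k\int|v_L|\,dt/a)$, which is a gradient instability. This completes the proof of Theorem 1.

\section*{Appendix C: Determination of the Nonlinear Evolution}
\renewcommand{\theequation}{C\arabic{equation}}
\setcounter{equation}{0}

For both choices of rigidity, Eq.\eqref{eff} has the form
\begin{equation}\label{form}
\rho_{eff}=3H_*^2+n\,m(n^{1/3},X),
\end{equation}
where $m$ is smooth up to $n=0$ and $m_0=m(0,1)>0$. Moreover, $v_T^2$ and $v_L^2$ are positive along the background and in the limit $n\to0$. The proof uses only these properties and $w>0$.

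\medskip\noindent\textbf{Evolution for a finite time.}
In a wave gauge, the field equations form a second order quasilinear system for $(g,\phi^I)$ with block diagonal principal part. The matter block is symmetric because it comes from a Lagrangian. On the background, its acoustic tensor is a positive multiple of
\begin{equation}\label{ac}
v_T^2k^2\delta_{IJ}+(v_L^2-v_T^2)k_Ik_J,
\end{equation}
which is positive definite.

For such systems, solutions exist locally, are unique, and depend continuously on the data in $\mathsf H^{p+1}\times\mathsf H^p$. They can be continued while this norm stays bounded and the hyperbolicity stays uniform \cite{HKM}. The matter equations imply conservation of the effective energy-momentum tensor. The wave gauge therefore propagates, and the solution is unique up to coordinates \cite{CB}. Hence, for any fixed $t_0$, the perturbed solution exists up to $t_0$ and stays as close to the background as we wish.

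\medskip\noindent\textbf{Equations at late times.}
We continue from $t_0$ in the conformal wave gauge of Oliynyk \cite{Oliynyk}. Put $g=\gamma/(H_*\tau)^2$ and $x^0=\tau$, with the slice $t_0$ at $\tau_0=1/(H_*a(t_0))$. From now on a dot means $\partial_\tau$, indices are moved with $\gamma$, and $\Box=\gamma^{\mu\nu}\partial_\mu\partial_\nu$. We define
\[
\xi^\mu=\gamma^{0\mu}+\delta^\mu_0,\quad z^\mu=\frac{\xi^\mu}\tau,\quad\psi^{ij}=(1-\xi^0)\gamma^{ij}-\delta^{ij},\quad\pi^I=\phi^I-x^I,
\]
and
\[
\N=\|z\|_p+\tau\|\partial z\|_p+\|\psi\|_p+\|\partial\psi\|_p+\|\partial\pi\|_p.
\]
Here $\partial$ includes the time derivative. For small $\N$ and $\tau$, this norm controls $\gamma-\eta$ and $\partial\gamma$. We call a term \emph{tame} if it is a smooth function of $(\tau,z,\tau\partial z,\psi,\partial\psi,\partial\pi)$ near zero. The symbol $\approx$ denotes equality up to tame terms.

The gauge condition is $\Gamma^\mu\equiv\gamma^{\rho\sigma}\Gamma^\mu_{\rho\sigma}[\gamma]=-2\xi^\mu/\tau$. At $\tau_0$ we choose $\xi^\mu=0$ and determine $\dot\xi^\mu$ from this condition. For the background, $H-H_*=O(\tau_0^3)$, so that $\N(\tau_0)=O(\tau_0^2)$. By first taking $t_0$ large and then the perturbation small, we can make $\tau_0+\N(\tau_0)$ arbitrarily small.

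By Eq.\eqref{form}, the Einstein equations read $R_{\mu\nu}[g]\approx3\gamma_{\mu\nu}/\tau^2$. We use the identities
\begin{align*}
R_{\mu\nu}[g]&=R_{\mu\nu}[\gamma]-\frac2\tau\Gamma^0_{\mu\nu}-\gamma_{\mu\nu}\Big(\frac{\Gamma^0}\tau+\frac{3\gamma^{00}}{\tau^2}\Big),\\
R^{\mu\nu}[\gamma]&\approx\frac12\Box\gamma^{\mu\nu}+\nabla^{(\mu}\Gamma^{\nu)},\qquad
\Gamma^{0\mu\nu}=-\nabla^{(\mu}\xi^{\nu)}-\frac12\dot\gamma^{\mu\nu}.
\end{align*}
With the gauge condition, the terms $\nabla^{(\mu}\xi^{\nu)}$ cancel and leave
\begin{equation}\label{red}
\Box\gamma^{\mu\nu}+\frac2\tau\dot\gamma^{\mu\nu}-\frac4{\tau^2}\delta_0^{(\mu}\xi^{\nu)}-\frac2{\tau^2}\gamma^{\mu\nu}\xi^0\approx0,
\end{equation}
as in \cite{Oliynyk}. This reduced equation differs from the full one by terms linear and homogeneous in $\Gamma^\mu+2\xi^\mu/\tau$ and its first derivatives. The gauge condition therefore propagates by the usual Bianchi argument.

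The $0\mu$ components of Eq.\eqref{red} give $\Box\xi^\mu+2\dot\xi^\mu/\tau-2\xi^\mu/\tau^2\approx0$. Substituting $\xi=\tau z$, and combining the $00$ and $ij$ components, we find
\begin{equation}\label{zpsi}
\tau\Box z^\mu\approx0,\qquad\Box\psi^{ij}+\frac2\tau\dot\psi^{ij}\approx0.
\end{equation}

For the matter, let $b^{IJ}=\gamma^{\mu\nu}\partial_\mu\phi^I\partial_\nu\phi^J$. Its Lagrangian density is a constant times $W/\tau$, where $W=\sqrt{-\gamma}\sqrt{\det b}\;m$ is smooth up to $\tau=0$. Define
\[
M_{IJ}=2\frac{\partial W}{\partial b^{IJ}},\qquad
W^{\mu\nu}_{IJ}=\frac{\partial^2W}{\partial(\partial_\mu\phi^I)\partial(\partial_\nu\phi^J)}.
\]
The Euler--Lagrange equation $\partial_\mu(\tau^{-1}M_{IJ}\gamma^{\mu\nu}\partial_\nu\phi^J)=0$ contains
\[
\gamma^{0\nu}\partial_\nu\phi^J=-\dot\pi^J+\tau z^\nu\partial_\nu\phi^J,
\]
and so becomes
\begin{equation}\label{pieq}
W^{\mu\nu}_{IJ}\partial_\mu\partial_\nu\pi^J+\frac1\tau M_{IJ}\dot\pi^J\approx0.
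\end{equation}
The matrix $W^{00}$ equals $\gamma^{00}M$ plus terms quadratic in $\gamma^{0\nu}\partial_\nu\phi$. Hence
\[
(-W^{00})^{-1}M=1+\Theta+\tau\times(\text{tame}),
\]
where $\Theta$ is quadratic in $\dot\pi$ with tame coefficients. At $\tau=0$, $\gamma=\eta$ and $\pi=0$, the matrix $-W^{00}$ is $m_0$ times the identity, and $W^{ij}k_ik_j$ is $m_0$ times the tensor \eqref{ac}.

We solve Eqs.\eqref{zpsi} and \eqref{pieq} for the second time derivatives, noting that $-\gamma^{00}=1-\tau z^0$. Each of the three equations then takes the form
\begin{equation}\label{gen}
\ddot{\mathsf u}-\frac{\kappa}\tau\dot{\mathsf u}=\mathsf L^i\partial_i\dot{\mathsf u}+\mathsf L^{ij}\partial_i\partial_j\mathsf u+F.
\end{equation}
For $\mathsf u=z,\psi,\pi$ we have $\kappa=0$, $2$, $1+\Theta$, respectively. The source $F$ is tame for $\psi$ and $\pi$, while $\tau F$ is tame for $z$. Take $\mathsf S=1$ for $z$ and $\psi$, and $\mathsf S=-W^{00}$ for $\pi$. Then $\mathsf S$ and $\mathsf{SL}^i$ are symmetric and $(\mathsf{SL}^{ij})^T=\mathsf{SL}^{ji}$. All these coefficients are smooth functions of $(\tau,\gamma,\partial\pi)$.

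\medskip\noindent\textbf{Energy estimate.}
Fix a small $d>0$. Suppose that $\tau_0\leq d$ and that $\N\leq d$ on $(\tau_1,\tau_0]$. The constants $C$ below do not depend on $\tau_0$ or $\tau_1$. Since $p\geq3$, the space $\mathsf H^p$ is an algebra contained in $C^1$, and tame terms are bounded in it.

Equation \eqref{gen} for $\pi$ gives $\ddot\pi=(1+\Theta)\dot\pi/\tau+O(1)$ pointwise, with $|\Theta|\leq1/2$. Thus $\partial_\tau|\dot\pi|\geq|\dot\pi|/(2\tau)-C$. Integrating from $\tau$ to $\tau_0$, we obtain
\begin{equation}\label{decay}
\|\dot\pi(\tau)\|_{L^\infty}\leq C\sqrt{\tau/\tau_0}.
\end{equation}
The time derivatives of the coefficients are therefore bounded pointwise by $C[1+(\tau\tau_0)^{-1/2}]$. The integral of this bound over $(0,\tau_0)$ is at most $C$.

For spatial multi-indices $\iota$, put $\mathsf u_\iota=\partial^\iota\mathsf u$ and
\[
\mathsf E^2=\sum_{|\iota|\leq p}\int\big(\dot{\mathsf u}_\iota\cdot\mathsf S\dot{\mathsf u}_\iota+\partial_i\mathsf u_\iota\cdot\mathsf{SL}^{ij}\partial_j\mathsf u_\iota\big)d^3x.
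\]
For small $d$, the coefficients are uniformly close to their constant values at $\tau=0$, $\gamma=\eta$, $\pi=0$. By Eq.\eqref{ac} and the Plancherel theorem, $\mathsf E$ is then equivalent to $\|\partial\mathsf u\|_p$.

We apply $\partial^\iota$ to Eq.\eqref{gen}, multiply by $\mathsf S\dot{\mathsf u}_\iota$ and integrate by parts. The commutators obey the standard estimate $\|[\partial^\iota,\mathsf L]\partial_iv\|_{L^2}\leq C\|\mathsf L\|_p\|v\|_p$. This gives
\[
-\frac{d\mathsf E^2}{d\tau}\leq C\big[1+(\tau\tau_0)^{-1/2}\big]\mathsf E^2+C\|F\|_p\mathsf E
-\frac2\tau\sum_{|\iota|\leq p}\int\dot{\mathsf u}_\iota\cdot\mathsf S\,\partial^\iota(\kappa\dot{\mathsf u})\,d^3x.
\]
The last sum is non-negative. This is immediate for $\kappa=0$ and $\kappa=2$. For $\kappa=1+\Theta$, it follows from $\|\Theta\dot\pi\|_p\leq Cd^2\|\dot\pi\|_p$. Gronwall's inequality now gives $\mathsf E(\tau)\leq C[\mathsf E(\tau_0)+\int_\tau^{\tau_0}\|F\|_p\,d\tau]$, that is,
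\[
\|\partial\psi\|_p+\|\partial\pi\|_p\leq C[\N(\tau_0)+\tau_0],\qquad
\|\partial z\|_p\leq C\Big[\frac{\N(\tau_0)}{\tau_0}+\ln\frac{\tau_0}\tau\Big].
\]
Multiplying the second bound by $\tau$ controls $\tau\|\partial z\|_p$. Integrating both bounds in time controls $\|z\|_p$ and $\|\psi\|_p$. Hence
\begin{equation}\label{final}
\N(\tau)\leq C[\N(\tau_0)+\tau_0].
\end{equation}
When the right side is smaller than $d$, this improves the assumption $\N\leq d$. By continuity and the continuation criterion, the solution exists on $(0,\tau_0]$ and satisfies Eq.\eqref{final} there. This proves part 1 of Theorem 2.

\medskip\noindent\textbf{Asymptotics and completeness.}
Since $\dot\gamma$ and $\dot\pi$ are bounded in $\mathsf H^p$, both $\gamma$ and $\pi$ converge in $C^1$. Together with Eq.\eqref{decay}, this gives the convergence of $b^{IJ}$ and hence of $X$. The relation $n=n_0(H_*\tau)^3\sqrt{\det b}$ gives $\rho_M=O(\tau^3)$. The bounds $\xi=O(\tau)$ and $\partial\gamma=O(1)$ give $K^i_{\ j}=H_*\delta^i_j+O(\tau)$. This proves part 2.

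Consider a future directed causal geodesic of $g$ with affine parameter $l$ and squared tangent $-\varsigma$, where $\varsigma=0$ or $1$. Put $\wp=-d\ln\tau/dl>0$. Causality gives $|dx^i/dl|\leq C\tau\wp$, and
\[
\Gamma^0_{\mu\nu}[g]=\Gamma^0_{\mu\nu}[\gamma]-\frac2\tau\delta^0_\mu\delta^0_\nu+\frac{\gamma^{00}}\tau\gamma_{\mu\nu}.
\]
The time component of the geodesic equation therefore reads
\[
\frac{d\wp}{dl}=-[1+O(\tau)]\wp^2-\varsigma H_*^2\gamma^{00}\leq-\frac12\wp^2+2H_*^2.
\]
Thus $\wp$ is bounded, and $-\ln\tau$ grows at most linearly in $l$. The slices are compact, so a future inextendible geodesic must approach $\tau=0$. This requires $l\to\infty$, which proves part 3.

\medskip\noindent\textbf{Data availability:} This work is analytical and uses no data.

\begin{thebibliography}{99}
\bibitem{GDE} Urban, F.R. and Zhitnitsky, A.R.: Phys. Lett. B \textbf{688}(2010)9; Ohta, N.: Phys. Lett. B \textbf{695}(2011)41.
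\bibitem{Cai} Cai, R.G., Tuo, Z.L., Wu, Y.B. and Zhao, Y.Y.: Phys. Rev. D \textbf{86}(2012)023511.
\bibitem{ES} Ebrahimi, E. and Sheykhi, A.: arXiv:1211.2686.
\bibitem{BHK} Beltr\'an Jim\'enez, J., Heisenberg, L. and Koivisto, T.: Phys. Rev. D \textbf{98}(2018)044048.
\bibitem{Xu} Xu, Y., Li, G., Harko, T. and Liang, S.D.: Eur. Phys. J. C \textbf{79}(2019)708.
\bibitem{SA} Sharif, M. and Ajmal, M.: arXiv:2403.00866; see also arXiv:2507.02280.
\bibitem{SI} Sharif, M. and Ibrar, I.: arXiv:2409.03202.
\bibitem{QL} \emph{Comprehensive Study of Generalized Ghost Dark Energy in $f(Q,L_m)$ Gravity}, arXiv:2501.01177.
\bibitem{BHKP} Beltr\'an Jim\'enez, J., Heisenberg, L., Koivisto, T.S. and Pekar, S.: Phys. Rev. D \textbf{101}(2020)103507.
\bibitem{Gomes} Gomes, D.A., Beltr\'an Jim\'enez, J., Jim\'enez Cano, A. and Koivisto, T.S.: Phys. Rev. Lett. \textbf{132}(2024)141401.
\bibitem{HHK} Heisenberg, L., Hohmann, M. and Kuhn, S.: arXiv:2311.05495.
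\bibitem{BJK} Beltr\'an Jim\'enez, J., Jim\'enez Cano, A. and Koivisto, T.S.: arXiv:2606.30036.
\bibitem{BS} Bucher, M. and Spergel, D.N.: Phys. Rev. D \textbf{60}(1999)043505.
\bibitem{BM} Battye, R.A. and Moss, A.: Phys. Rev. D \textbf{76}(2007)023005.
\bibitem{ENW} Endlich, S., Nicolis, A. and Wang, J.: J. Cosmol. Astropart. Phys. \textbf{10}(2013)011.
\bibitem{solid} Beltr\'an Jim\'enez, J., P\'erez Garrote, M., Teppa Pannia, F.A. and Tsujikawa, S.: arXiv:2606.27290.
\bibitem{Speck} Speck, J.: Selecta Math. \textbf{18}(2012)633; Had\v{z}i\'c, M. and Speck, J.: J. Hyperbolic Differ. Equ. \textbf{12}(2015)87.
\bibitem{Oliynyk} Oliynyk, T.A.: Commun. Math. Phys. \textbf{346}(2016)293.
\bibitem{LW} Liu, C. and Wei, C.: arXiv:1810.11788.
\bibitem{BA} Boehmer, C.G. and Al-Nasrallah, E.: arXiv:2509.24843.
\bibitem{FC} Fisher, S.B. and Carlson, E.D.: Phys. Rev. D \textbf{100}(2019)064059.
\bibitem{CL} Caldwell, R.R. and Linder, E.V.: Phys. Rev. Lett. \textbf{95}(2005)141301.
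\bibitem{Sahni} Sahni, V., Saini, T.D., Starobinsky, A.A. and Alam, U.: JETP Lett. \textbf{77}(2003)201.
\bibitem{HKM} Hughes, T.J.R., Kato, T. and Marsden, J.E.: Arch. Ration. Mech. Anal. \textbf{63}(1977)273.
\bibitem{CB} Choquet-Bruhat, Y.: \emph{General Relativity and the Einstein Equations} (Oxford University Press, 2009).
\end{thebibliography}

\end{document}
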